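\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Oc}{\mathcal O_0}
\newcommand{\V}{\mathcal V}
\newcommand{\Rm}{\mathcal R}
\newcommand{\Rc}{\check R}
\newcommand{\Ti}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\newcommand{\wo}{\mathbin{\widetilde\otimes}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}_f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\title{Exchange Dynamical Quantum Groups without Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

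\begin{document}

\begin{abstract}
Etingof and Varchenko attached a Hopf algebroid $F_q(G)$ to a simple complex
group $G$, and embedded the finite dimensional representations of the quantum
group as a full tensor subcategory of the representations of $F_q(G)$. We give
a short algebraic proof of this theorem. Fullness is read off from two entries
in the highest weight row of the exchange matrix, and no limit in the dynamical
variable is taken. One argument covers $q=1$ and every nonzero $q$ which is not
a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical quantum groups originate in Felder's work [F] on the quantum
dynamical Yang-Baxter equation. Etingof and Varchenko described them as Hopf
algebroids in [EV1]. In [EV2] they used the fusion matrices $J_{W,V}(\la)$ and
the exchange matrices $R_{V,W}(\la)$ of intertwining operators to construct a
dynamical quantum group $F_q(G)$ for every simple complex group $G$.

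Let $\g$ be the Lie algebra of $G$. Let $\Oc$ be the category of finite
dimensional $U_q(\g)$-modules whose weights are weights of $G$, and
$\Rep(F_q(G))$ the category of rational finite dimensional dynamical
representations. We give a new proof of the main result of [EV2]
(Chapters 4 and 5 and Theorem 45 there). All definitions are recalled below.

\begin{thm}\label{main}
Let $q\in\C^*$ be equal to $1$ or not a root of unity.
\begin{enumerate}
\item[I.] $F_q(G)$ is a Hopf algebroid over $U_q(\mathfrak h)$, and its
generating matrices $L^V$ satisfy the exchange relations \eqref{rll}.
\item[II.] The matrices $R_{V,W}(\la)$ make each $W\in\Oc$ into a dynamical
representation $F(W)$. This gives a tensor functor $F:\Oc\to\Rep(F_q(G))$ with
tensor structure $J$.
\item[III.] The functor $F$ is fully faithful.
\end{enumerate}
\end{thm}

In [EV2], the existence of the antipode and part III are stated for generic
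$q$, and both are derived from the behaviour of $J(\la)$ at infinity. For
$q=1$, the proof of part III uses the term of order $1/\la$, which involves all
positive roots. For $|q|\ne1$, it uses the limits in two opposite directions,
one of which requires identifying a limit of the Shapovalov form with the
Drinfeld pairing. Asymptotics of $J$ can also be obtained from the equation of
Arnaudon, Buffenoir, Ragoucy and Roche, see [ESch]. Etingof and Moura [EM]
proved an affine analogue of part III for $|q|\neq1$ with one limiting
R-matrix. They inspect its simple root terms, pass from a Borel subalgebra to
the whole algebra, and return to finite $\la$ by a deformation argument. The
reconstruction theorem of Kalmykov and Safronov [KS] concerns comodules,
whereas part III concerns modules.

Our observation is that the limit is unnecessary. Let $V$ be irreducible with
highest weight $\nu$, and consider the row of
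$R_{V,W}=J_{V,W}^{-1}\Rm^{21}J^{21}_{W,V}$ which belongs to the highest weight
vector. In this row the factor $J_{V,W}^{-1}$ and the unipotent part of $\Rm$
drop out. The entry in the column of weight $\nu-\al_i$ is therefore
\emph{exactly} the Chevalley generator $f_i$, multiplied by a nonzero function
of $\la$ and of the weight. The entry in the column of weight $\nu$ shows that
a morphism is constant, as in [EV2]. So a morphism commutes with the $f_i$,
and by $sl(2)$ theory it commutes with $U_q(\g)$. The only coefficient of $J$
that we compute is the solution of one scalar linear equation. There is no
division into cases, and the values of $q$ on the unit circle are included.

For parts I and II we combine known devices, and give the proofs in full. We
calculate with homogeneous matrices and their intertwiners in the manner of
Timmermann [Ti, \S2.3], so that the coproduct, counit, antipode and
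representations all come from one universal property. The nondegeneracy needed
for the antipode follows from the cocycle identity; this idea appears in
[EN, \S4.3] and [St, \S2]. No result on dynamical quantum groups is assumed. We
use only the three standard facts listed in Section \ref{not}.

In Chapter 2 we construct the fusion and exchange matrices.

In Chapter 3 we recall Hopf algebroids and set up the matrix notation.

In Chapter 4 we prove part I, and in Chapter 5 parts II and III.

\section{Exchange matrices}

\subsection{Notation}\label{not}
Let $\al_i$ be the simple roots, with $(\al_i,\al_i)=2d_i$ for coprime positive
integers $d_i$. Let $X$ be the weight lattice of $G$. Powers of $q$ are defined
by a fixed logarithm, equal to $0$ if $q=1$. The algebra $A=U_q(\g)$ is
generated by $e_i,f_i$ and $A_0=U_q(\mathfrak h)$, with the conventions of [CP]:
$$
[e_i,f_j]=\delta_{ij}c_i,\qquad
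\Delta e_i=e_i\ot K_i+1\ot e_i,\qquad
\Delta f_i=f_i\ot1+K_i^{-1}\ot f_i .
$$
If $q\ne1$, then $A_0=\C[K_i^{\pm1}]$ and
$c_i=(K_i-K_i^{-1})/(q^{d_i}-q^{-d_i})$. If $q=1$, then $A_0=\C[h_i]$, $K_i=1$
and $c_i=h_i$. The subalgebras $A_+$ and $A_-$ generated by the $e_i$ and by
the $f_i$ are graded by $\deg e_i=1$, $\deg f_i=-1$.

We write the group $T=\operatorname{Spec}A_0$ additively, regard $K_i,c_i$ as
functions on $T$, and set $\K=\C(T)$. The lattice $X$ is a subgroup of $T$,
with $K_i(\om)=q^{(\al_i,\om)}$. Its dominant elements are Zariski dense in
$T$, since in the coordinates $K_i$ (or $h_i$) they contain a product of
infinite sets. The objects of $\Oc$ are the finite dimensional $A$-modules
which are sums of weight spaces with weights in $X$.

Let $M_\mu=A_-m_\mu$ be the Verma module with highest weight $\mu\in T$, and
$m_\mu^*$ the functional taking the coefficient of $m_\mu$. \emph{Generic}
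means outside a countable union of hypersurfaces. We use the following facts;
see [Sh], [DK] for (a), and [CP] for (b) and (c).

\begin{enumerate}
\item[(a)] For generic $\mu$ and all $n$, the Shapovalov pairing
$(x,m)\mapsto m_\mu^*(xm)$ of $A_+[n]$ with $A_-[-n]m_\mu$ is perfect. Its
matrix is regular in $\mu$.
\item[(b)] The category $\Oc$ is semisimple and is closed under tensor products
and left and right duals. Its simple objects are classified by their highest
weights, which are the dominant elements of $X$. In an object of $\Oc$, a
vector of weight zero killed by $f_i$ is killed by $e_i$.
\item[(c)] The universal R-matrix gives a braiding
$\sigma_{W,V}=P\Rm:W\ot V\to V\ot W$ on $\Oc$, where $P$ is the flip. For
weight vectors, $\Rm(w\ot v)$ is $q^{(\wt w,\wt v)}w\ot v$ plus terms whose
second factor has weight lower than $\wt v$. If $q=1$, then $\Rm=1$.
\end{enumerate}

\subsection{Intertwining operators}
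For an intertwiner $\Phi:M_\la\to M_\mu\ot V$, set
$\langle\Phi\rangle=(m_\mu^*\ot1)\Phi m_\la$. The next lemma is the usual
construction of intertwiners by inverting the Shapovalov form, cf.\ [ESt].

\begin{lemma}\label{int}
Let $V\in\Oc$, let $v\in V$ be a weight vector, and let $\mu=\la-\wt v$ be
generic. There is a unique intertwiner $\Phi^v_\la:M_\la\to M_\mu\ot V$ with
$\langle\Phi^v_\la\rangle=v$. It is rational in $\la$, and
\begin{equation}\label{phi}
\Phi^v_\la m_\la=m_\mu\ot v-\sum_i\frac{f_im_\mu\ot K_i^{-1}e_iv}{c_i(\mu)}+\cdots,
\end{equation}
where the omitted terms have first factor of degree at most $-2$.
\end{lemma}

\begin{proof}
For $u\in M_\mu\ot V$ and $x\in A_+$, set $\tilde u(x)=(m_\mu^*x\ot1)u$. By
(a), this identifies $M_\mu\ot V$ with the space of linear maps $A_+\to V$
vanishing in large degrees. The equation $\Delta(e_i)u=0$ becomes
$$
\tilde u(xe_i)=-K_i^{-1}e_i\,\tilde u(x)\qquad(x\in A_+).
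$$
These equations have exactly one solution with $\tilde u(1)=v$, namely
$\tilde u(x)=S_A^{-1}(x)v$, since the inverse antipode of $A$ is an
antiautomorphism taking $e_i$ to $-K_i^{-1}e_i$. This solution vanishes in
large degrees. The corresponding $u$ has weight $\la$ and is rational by
Cramer's rule. Set $\Phi^v_\la m_\la=u$. Taking $x=e_i$ and using
$e_if_jm_\mu=\delta_{ij}c_i(\mu)m_\mu$ gives \eqref{phi}.
\end{proof}

\subsection{Fusion and exchange}
Let $\V$ be the category of finite dimensional $T$-graded spaces, whose
morphisms are rational functions on $T$ with values in weight preserving linear
maps. It is a tensor category, with the usual product of objects and with
$$
(a\bo b)(\la)=a^{(1)}(\la-h^{(2)})\,b^{(2)}(\la).
$$
As usual, $h$ stands for the weight of the vector to which the function is
applied, and superscripts indicate tensor factors.

For $W,V\in\Oc$, the \emph{fusion matrix} is the endomorphism of $W\ot V$ in
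$\V$ given by
$$
J_{W,V}(\la)(w\ot v)=\langle(\Phi^w_{\la-\wt v}\ot1)\Phi^v_\la\rangle .
$$

\begin{lemma}\label{fus}
\begin{enumerate}
\item[I.] $J$ is natural in both modules, $J_{\C,V}=J_{V,\C}=1$, and
\begin{equation}\label{coc}
J_{U\ot W,V}(J_{U,W}\bo1)=J_{U,W\ot V}(1\bo J_{W,V}).
\end{equation}
\item[II.] With $\mu=\la-\wt v$ and $\kappa=\mu-\wt w$, one has
\begin{equation}\label{J}
J_{W,V}(\la)(w\ot v)=w\ot v-\sum_i\frac{f_iw\ot K_i^{-1}e_iv}{K_i(\kappa)\,c_i(\mu)}+\cdots.
\end{equation}
In each omitted term the weight of the first factor is lowered, and that of the
second raised, by a sum of at least two simple roots. In particular, $J_{W,V}$
is invertible, and $J_{W,V}^{-1}-1$ strictly lowers the weight of the first
factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness in Lemma \ref{int} gives the normalization, the equality
$(1\ot a)\Phi^v_\la=\Phi^{av}_\la$ for $A$-linear $a$, and hence naturality. It
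also gives $(\Phi^w_\mu\ot1)\Phi^v_\la=\Phi_\la^{J(\la)(w\ot v)}$. Thus both
sides of \eqref{coc} send $u\ot w\ot v$ to
$\langle(\Phi^u_\kappa\ot1\ot1)(\Phi^w_\mu\ot1)\Phi^v_\la\rangle$.

The map $\eta=(m_\kappa^*\ot1)\Phi^w_\mu:M_\mu\to W$ satisfies $\eta(m_\mu)=w$
and $\eta(f_im)=K_i(\kappa)^{-1}f_i\eta(m)$, because $m^*_\kappa f_i=0$.
Applying $\eta\ot1$ to \eqref{phi} gives \eqref{J}.
\end{proof}

Define $\Rc_{W,V}=J_{V,W}^{-1}\sigma_{W,V}J_{W,V}:W\ot V\to V\ot W$. This
morphism is natural in $W$ and $V$. The \emph{exchange matrix} is
$R_{V,W}=\Rc_{W,V}P$. The hexagon axioms take the following familiar form,
cf.\ [EM, \S2].

\begin{lemma}
One has
\begin{align}
(J_{V,V'}\bo1)(1\bo\Rc_{W,V'})(\Rc_{W,V}\bo1)&=\Rc_{W,V\ot V'}(1\bo J_{V,V'}),\label{h1}\\
(1\bo J_{W,U})(\Rc_{W,V}\bo1)(1\bo\Rc_{U,V})&=\Rc_{W\ot U,V}(J_{W,U}\bo1).\label{h2}
\end{align}
\end{lemma}

\begin{proof}
For any triple of modules, let $J_3$ be the common value of the two sides of
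\eqref{coc}. By naturality, $J_3(\Rc\bo1)=(\sigma\ot1)J_3$ and
$J_3(1\bo\Rc)=(1\ot\sigma)J_3$. Multiply \eqref{h1} on the left by
$J_{V\ot V',W}$, and \eqref{h2} by $J_{V,W\ot U}$. They become
$(1\ot\sigma)(\sigma\ot1)J_3=\sigma_{W,V\ot V'}J_3$ and
$(\sigma\ot1)(1\ot\sigma)J_3=\sigma_{W\ot U,V}J_3$, which hold since $\sigma$
is a braiding.
\end{proof}

\section{$H$-Hopf algebroids}

\subsection{Definitions}
Set $H=A_0$. An \emph{$H$-algebra} is a unital bigraded algebra
$B=\bigoplus_{\al,\beta\in T}B_{\al\beta}$ with two embeddings $\K\to B_{00}$,
written $\phi\mapsto\phi(\la^1)$ and $\phi\mapsto\phi(\la^2)$, such that
\begin{equation}\label{mom}
x\,\phi(\la^1)=\phi(\la^1-\al)\,x,\qquad
x\,\phi(\la^2)=\phi(\la^2-\beta)\,x\qquad(x\in B_{\al\beta}).
\end{equation}
Morphisms preserve the bigrading and the embeddings. We need three
constructions.

The $H$-algebra $B\wo B'$ has components
$\bigoplus_\gamma B_{\al\gamma}\ot B'_{\gamma\beta}$ modulo
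$\phi(\la^2)x\ot y=x\ot\phi(\la^1)y$. Its product is factorwise, and it takes
$\la^1$ from $B$ and $\la^2$ from $B'$.

The $H$-algebra $B^\circ$ is the opposite algebra of $B$, with $\la^1$ and
$\la^2$ interchanged and $B^\circ_{\al\beta}=B_{-\beta,-\al}$.

For $W\in\V$, the $H$-algebra $D_W$ consists of difference operators on
$W$-valued rational functions. Let $(\Ti_\beta\phi)(\la)=\phi(\la+\beta)$. Then
$(D_W)_{\al\beta}$ consists of the operators $g(\la)\Ti_\beta^{-1}$ with
$g\in\K\ot\End W$ of weight $\beta-\al$, and
$$
\phi(\la^1)=\phi(\la-h),\qquad \phi(\la^2)=\phi(\la).
$$
The algebra $D_\C$ is a unit for $\wo$, through
$\Ti_\al^{-1}\ot x\mapsto x$ and $x\ot\Ti_\beta^{-1}\mapsto x$ for
$x\in B_{\al\beta}$.

An \emph{$H$-Hopf algebroid} is an $H$-algebra $B$ with a coassociative morphism
$\Delta:B\to B\wo B$, a morphism $\epsilon:B\to D_\C$ with
$(\epsilon\ot1)\Delta=(1\ot\epsilon)\Delta=1$, and an isomorphism
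$S:B\to B^\circ$ such that
\begin{equation}\label{ant}
\sum x'S(x'')=\epsilon_x(\la^1),\qquad
\sum S(x')x''=\epsilon_x(\la^2+\al)\qquad(x\in B_{\al\beta}).
\end{equation}
Here the products are taken in $B$, $\Delta x=\sum x'\ot x''$, and
$\epsilon_x\in\K$ is the result of applying $\epsilon(x)$ to the function $1$.
By \eqref{mom}, the sums do not depend on the presentation of $\Delta x$.

\medskip\noindent{\bf Remark.} The shift by $\al$ in \eqref{ant} is absent from
[EV2] and was supplied by Koelink and Rosengren [KR, Definition 2.1]. It has no
effect on the generators of $F_q(G)$, so it does not change the antipode.
Formula \eqref{check} below shows that it is needed for their products.
\medskip

An object of $\Rep(B)$ is a space $W\in\V$ with a morphism $\pi_W:B\to D_W$. A
morphism $W\to U$ is an element $b\in\K\ot\Hom_\C(W,U)$ with
$b\,\pi_W(x)=\pi_U(x)\,b$ for all $x$. It commutes with all $\phi(\la-h)$, so it
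preserves weights. The tensor product is $\bo$ on morphisms. On objects it is
given by $\theta(\pi_W\ot\pi_U)\Delta$, where
$\theta:D_W\wo D_U\to D_{W\ot U}$ is the morphism
$$
\theta(g\Ti_\gamma^{-1}\ot g'\Ti_\beta^{-1})
=g^{(1)}(\la-h^{(2)})\,{g'}^{(2)}(\la)\,\Ti_\beta^{-1}.
$$
The unit object is $(\C,\epsilon)$.

\subsection{Homogeneous matrices}
All bases are weight bases, and $\om_i$ is the weight of the basis vector with
index $i$. For $V,V'\in\V$, a matrix $L\in\Hom_\C(V,V')\ot B$ is
\emph{homogeneous} if $L_{ij}\in B_{\om_i\om_j}$. Let $L,L'$ be homogeneous
matrices over $B$, let $M,M'$ be homogeneous matrices over $B'$, and let
$a,a',b,b'$ be morphisms of $\V$. Whenever the sizes match, define homogeneous
matrices
\begin{gather*}
(a\cdot L\cdot b)_{ij}=\sum_{k,l}a_{ik}(\la^1)\,b_{lj}(\la^2)\,L_{kl},\qquad
(L\bo L')_{ik,jl}=L'_{kl}L_{ij},\\
(L*M)_{ij}=\sum_kL_{ik}\ot M_{kj}\in B\wo B'.
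\end{gather*}
The first operation is the normally ordered product of [EV2].

\begin{lemma}\label{calc}
\begin{enumerate}
\item[I.] $(a\cdot L\cdot b)\bo(a'\cdot L'\cdot b')
=(a\bo a')\cdot(L\bo L')\cdot(b\bo b')$.
\item[II.] $(a\cdot L\cdot b)*(M\cdot b')=a\cdot(L*(b\cdot M))\cdot b'$, and
$(L\bo L')*(M\bo M')=(L*M)\bo(L'*M')$.
\item[III.] Suppose that $L,L'$ are invertible square matrices over $B$ whose
inverses are homogeneous over $B^\circ$. Then $(L\bo L')^{-1}$ is the matrix
$L^{-1}\bo {L'}^{-1}$ computed over $B^\circ$. If $a\cdot L=L'\cdot a$ over $B$,
then $a\cdot L^{-1}={L'}^{-1}\cdot a$ over $B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi,\psi\in\K\ot\K$ and $x\in B_{\al\beta}$, we have
\begin{equation}\label{rule}
(\phi x)(\psi y)=\phi(\la^1,\la^2)\,\psi(\la^1-\al,\la^2-\beta)\,(xy).
\end{equation}
In the $(ik,jl)$ entry of the left side of I, this rule replaces $a(\la^1)$ by
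$a(\la^1-\om_k)$ and $b(\la^2)$ by $b(\la^2-\om_l)$. These are the shifts in
$a\bo a'$ and $b\bo b'$. Note that I uses only \eqref{rule}, and not the
associativity of $B$.

The first identity of II is the relation defining $\wo$. The second says that
the product in $B\wo B'$ is factorwise.

In ordinary matrix notation $L\bo L'={L'}^{(2)}L^{(1)}$. Its inverse has entries
$(L^{-1})_{ij}({L'}^{-1})_{kl}$, which proves the first claim of III. By
\eqref{mom}, the relation $a\cdot L=L'\cdot a$ is the ordinary matrix identity
$a(\la^1)L=L'a(\la^2+h)$. Hence $a(\la^2+h)L^{-1}={L'}^{-1}a(\la^1)$. Since
$(L^{-1})_{kj}\in B_{-\om_j,-\om_k}$, this reads
$$
\sum_k(L^{-1})_{kj}\,a_{ik}(\la^2)=\sum_k({L'}^{-1})_{ik}\,a_{kj}(\la^1),
$$
which is the required relation over $B^\circ$.
\end{proof}

\section{The exchange dynamical quantum group}

\subsection{The algebra and its universal property}
Let $L^V_{ij}\in A^*$ be the matrix coefficients of $V\in\Oc$, and let $\bar E$
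be their span for all $V$. By (b), the coefficients of the simple modules form
a basis of $\bar E$. Set
$$
E=F_q(G)=\K\ot_\C\K\ot_\C\bar E .
$$
The two copies of $\K$ have variables $\la^1,\la^2$, and $L^V_{ij}$ has bidegree
$(\om_i,\om_j)$. Define the product of basis elements by
\begin{equation}\label{prod}
L^W\bo L^V=J_{W,V}^{-1}\cdot L^{W\ot V}\cdot J_{W,V}
\end{equation}
for simple $W,V$, and extend it by \eqref{rule}. This is the product of
[EV2, \S4.1], where $L^{W\ot V}$ is written as a sum over isotypic components.
By naturality of $J$, formula \eqref{prod} holds for all $W,V\in\Oc$.

Call a family of homogeneous matrices $Y^V\in\End V\ot B$, $V\in\Oc$,
\emph{multiplicative} if $Y^\C=1$, if $a\cdot Y^V=Y^W\cdot a$ for all
$a\in\Hom_A(V,W)$, and if
\begin{equation}\label{mult}
J_{W,V}\cdot(Y^W\bo Y^V)=Y^{W\ot V}\cdot J_{W,V}.
\end{equation}

\begin{proposition}\label{univ}
$E$ is an $H$-algebra and $(L^V)$ is a multiplicative family. For any
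multiplicative family $(Y^V)$ over an $H$-algebra $B$, there is a unique
morphism $E\to B$ taking each $L^V$ to $Y^V$.
\end{proposition}

\begin{proof}
The product respects the bigrading because $J$ preserves weights, and $L^\C$ is
a unit. By \eqref{rule}, it is enough to check associativity on matrix
coefficients. By Lemma \ref{calc}.I and \eqref{coc},
$$
(L^U\bo L^W)\bo L^V=J_3^{-1}\cdot L^{U\ot W\ot V}\cdot J_3=L^U\bo(L^W\bo L^V).
$$
So $E$ is an $H$-algebra, and $(L^V)$ is multiplicative by \eqref{prod}.

Given $(Y^V)$, take the left $\K\ot\K$-linear map with $L^V\mapsto Y^V$ for
simple $V$. By naturality it takes $L^V$ to $Y^V$ for every $V$. It preserves
products by \eqref{rule} and \eqref{mult}.
\end{proof}

Since $\sigma$ is $A$-linear, \eqref{prod} gives
$\Rc_{W,V}\cdot(L^W\bo L^V)=(L^V\bo L^W)\cdot\Rc_{W,V}$. In the notation of
[EV2], these are the exchange relations
\begin{equation}\label{rll}
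R^{12}_{V,W}(\la^1)(L^V)^{13}(L^W)^{23}
={:}\,(L^W)^{23}(L^V)^{13}R^{12}_{V,W}(\la^2)\,{:}\,.
\end{equation}

\subsection{The coproduct, counit and antipode}

\begin{lemma}\label{inv}
For $V\in\Oc$, the matrix $L^{V^*}$ is invertible, and its inverse is
homogeneous over $E^\circ$. The entries of the inverse are obtained from those
of $L^V$ by an invertible $\K\ot\K$-linear substitution.
\end{lemma}

\begin{proof}
Consider the morphisms $p=\ev\circ J_{V^*,V}:V^*\ot V\to\C$ and
$r=J^{-1}_{V,V^*}\circ\coev:\C\to V\ot V^*$ of $\V$. By Lemma \ref{fus}.I,
$$
(1\bo p)(r\bo1)=(1\ot\ev)J^{-1}_{V,V^*\ot V}J_{V\ot V^*,V}(\coev\ot1)
=(1\ot\ev)(\coev\ot1)=1_V.
$$
In coordinates, $\sum_kr_{ik}(\la-\om_j)p_{kj}(\la)=\delta_{ij}$. The matrices
$(r_{ik})$ and $(p_{kj})$ are block diagonal, with one square block for each
weight of $V$. Hence both are invertible over $\K$.

By \eqref{prod}, we have $p\cdot(L^{V^*}\bo L^V)=L^\C\cdot p$ and
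$(L^V\bo L^{V^*})\cdot r=r\cdot L^\C$, that is,
$$
\sum_{i,k}p_{ki}(\la^1)L^V_{ij}L^{V^*}_{kl}=p_{lj}(\la^2),\qquad
\sum_{j,l}L^{V^*}_{kl}L^V_{ij}\,r_{jl}(\la^2)=r_{ik}(\la^1).
$$
In the second sum we moved $r_{jl}(\la^2)$ past an element whose second degree
is zero. The second equality gives a right inverse of $L^{V^*}$. The first
gives the left inverse
$$
((L^{V^*})^{-1})_{mk}=\sum_{i,j}(p^{-1})_{jm}(\la^2)\,p_{ki}(\la^1)\,L^V_{ij}.
$$
This substitution is invertible. Its terms have $\om_i=-\om_k$ and
$\om_j=-\om_m$, so they lie in $E^\circ_{\om_m\om_k}$.
\end{proof}

\begin{proof}[Proof of part I of Theorem \ref{main}]
Every object of $\Oc$ is isomorphic to some $V^*$, so every $L^V$ is invertible.
Consider the families
$$
L^V*L^V\ \text{ over }E\wo E,\qquad
I^V=(\delta_{ij}\Ti_{\om_j}^{-1})\ \text{ over }D_\C,\qquad
(L^V)^{-1}\ \text{ over }E^\circ .
$$
The first and third are multiplicative by Lemma \ref{calc}.II and III. The
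second is multiplicative because $I^W\bo I^V=I^{W\ot V}$ and
$a\cdot I^V=I^W\cdot a$ for every morphism $a:V\to W$ of $\V$. By Proposition
\ref{univ} they define morphisms $\Delta$, $\epsilon$ and $S$. Coassociativity
and the counit axioms are the identities $(L*L)*L=L*(L*L)$ and $I*L=L=L*I$.

By Lemma \ref{inv}, $S$ takes our basis of the left $\K\ot\K$-module $E$ to a
homogeneous basis of this module. By \eqref{mom}, the latter is also a basis of
$E$ as a right module. Hence $S$ is bijective.

Finally, let $x=\phi(\la^1)\psi(\la^2)L_{ij}$ with $L=L^V$. Then
$\Delta x=\sum_k\phi(\la^1)L_{ik}\ot\psi(\la^2)L_{kj}$ and
$\epsilon_x=\delta_{ij}\phi\psi$. We get
\begin{equation}\label{check}
\begin{aligned}
\sum x'S(x'')&=\sum_k\phi(\la^1)L_{ik}(L^{-1})_{kj}\psi(\la^1)
=\delta_{ij}(\phi\psi)(\la^1),\\
\sum S(x')x''&=\sum_k(L^{-1})_{ik}(\phi\psi)(\la^2)L_{kj}
=\delta_{ij}(\phi\psi)(\la^2+\om_i).
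\end{aligned}
\end{equation}
Such elements $x$ span $E$, so \eqref{ant} holds.
\end{proof}

\section{Representations of $F_q(G)$}

\subsection{The tensor functor}
A homogeneous matrix $Y\in\Hom_\C(V,V')\ot D_W$ has entries
$Y_{ij}=g_{ij}(\la)\Ti_{\om_j}^{-1}$, with $g_{ij}$ of weight $\om_j-\om_i$.
Such matrices therefore correspond bijectively to morphisms
$$
[Y]:W\ot V\to V'\ot W,\qquad w\ot v_j\mapsto\sum_iv'_i\ot g_{ij}(\la)w,
$$
of the category $\V$.

\begin{lemma}\label{dict}
Let $Y,Y'$ be homogeneous matrices over $D_W$, and $Z$ a homogeneous matrix
over $D_U$. Whenever the sizes match, the following hold.
\begin{enumerate}
\item[I.] $[a\cdot Y\cdot b]=(a\bo1)[Y](1\bo b)$.
\item[II.] $[Y\bo Y']=(1\bo[Y'])([Y]\bo1)$.
\item[III.] $[\theta(Y*Z)]=([Y]\bo1)(1\bo[Z])$.
\item[IV.] A morphism $b:W\to U$ of $\V$ satisfies $bY_{ij}=Z_{ij}b$ for all
$i,j$ if and only if $(1\bo b)[Y]=[Z](b\bo1)$.
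\end{enumerate}
\end{lemma}

\begin{proof}
Let $g,g',z$ be the coefficients of $Y,Y',Z$. In I, II and III, both sides have
the coefficients
$$
\sum_{k,l}a_{ik}(\la-h)b_{lj}(\la)g_{kl}(\la),\qquad
g'_{kl}(\la)g_{ij}(\la-\om_l),\qquad
\sum_kg^{(1)}_{ik}(\la-h^{(2)})z^{(2)}_{kj}(\la),
$$
respectively. Both conditions in IV say that
$b(\la)g_{ij}(\la)=z_{ij}(\la)b(\la-\om_j)$.
\end{proof}

\begin{proof}[Proof of part II of Theorem \ref{main}]
Fix $W\in\Oc$ and define $Y^V$ by $[Y^V]=\Rc_{W,V}$. This family is natural in
$V$, and $Y^\C=1$. By Lemma \ref{dict}.I and II, relation \eqref{mult} is
\eqref{h1}. So Proposition \ref{univ} gives a representation $F(W)=(W,\pi_W)$
with
$$
\pi_W(L^V)=R_{V,W}(\la)\,\Ti^{-1}_{h^{(1)}} .
$$
For $W=\C$ it is the counit. By Lemma \ref{dict}.IV and naturality of $\Rc$ in
$W$, every $A$-linear map $W\to U$ is a morphism $F(W)\to F(U)$. Thus $F$ is a
faithful functor. By Lemma \ref{dict}.III and IV, identity \eqref{h2} says that
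$J_{W,U}:F(W)\ot F(U)\to F(W\ot U)$ is a morphism. By Lemma \ref{fus}, these
morphisms form a tensor structure.
\end{proof}

\noindent{\bf Remark.} This is the functor of [EV2, \S7.1]. The images of
$\phi(\la^1)$ and $\phi(\la^2)$ are printed there in the opposite order. We use
the order required by the definition of a dynamical representation in
[EV2, \S3.1].

\subsection{The highest weight row}
Let $V\in\Oc$ be simple with highest weight $\nu$, and let the basis vector
$v_0$ be a highest weight vector. Fix $i$. If $(\nu,\al_i)>0$, then
$c_i(\nu)\ne0$, and we include $v_1=f_iv_0/c_i(\nu)$ in the basis, so that
$e_iv_1=v_0$.

\begin{lemma}\label{row}
For every $W\in\Oc$,
\begin{equation}\label{00}
\pi_W(L^V_{00})=q^{(\nu,h)}\,\Ti_\nu^{-1}.
\end{equation}
If $(\nu,\al_i)>0$, then also
\begin{equation}\label{01}
\pi_W(L^V_{01})=-\frac{q^{(\nu,h)}}{K_i(\la-h)\,c_i(\la-\nu+\al_i)}\;f_i\;\Ti^{-1}_{\nu-\al_i}.
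\end{equation}
\end{lemma}

\begin{proof}
The functional $v_0^*$ kills every vector of weight lower than $\nu$. By Lemma
\ref{fus}.II and (c),
$$
(v_0^*\ot1)J_{V,W}^{-1}=v_0^*\ot1,\qquad
(v_0^*\ot1)\sigma_{W,V}=q^{(\nu,h)}(1\ot v_0^*).
$$
So the coefficient $g_{0j}$ of $\pi_W(L^V_{0j})$ is given by
$$
g_{0j}(\la)w=q^{(\nu,h)}(1\ot v_0^*)J_{W,V}(\la)(w\ot v_j).
$$
For $j=0$ only the leading term of \eqref{J} contributes, and we get
\eqref{00}. For $j=1$ only the $i$-th term of the sum in \eqref{J} contributes.
In that term $\mu=\la-\nu+\al_i$, $K_i^{-1}e_iv_1=K_i(\nu)^{-1}v_0$, and
$K_i(\kappa)K_i(\nu)=K_i(\la-\wt w+\al_i)$. This gives \eqref{01}.
\end{proof}

\subsection{Proof of part III of Theorem \ref{main}}
Let $b(\la):F(W)\to F(U)$ be a morphism. It preserves weights, so it commutes
with all functions of $\la$ and $h$.

The first step is the one in [EV2, \S7.2]. By \eqref{00}, we have
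$b(\la+\nu)=b(\la)$ for every dominant $\nu\in X$. If $b$ is regular at $\la_0$,
it takes the value $b(\la_0)$ on the Zariski dense set of points $\la_0+\nu$.
Hence $b$ is constant, and commutes with the shift operators.

Now take $\nu$ to be the sum of the positive roots, so that $\nu\in X$ and
$(\nu,\al_i)>0$ for all $i$. In \eqref{01}, the factors on either side of $f_i$
are invertible and commute with $b$. Therefore $bf_i=f_ib$ for all $i$.

Regard $b$ as a vector of weight zero in the module $\Hom_\C(W,U)\in\Oc$. The
generator $f_i$ sends it to $f_ib-K_i^{-1}bK_if_i=f_ib-bf_i=0$. By (b), it is
killed by every $e_i$ as well. So it is invariant, which means that
$b\in\Hom_A(W,U)$. Thus $F$ is full, and Theorem \ref{main} is proved. \qed

\medskip\noindent{\bf Remark.} Part III cannot be strengthened to an
equivalence with all of $\Rep(F_q(G))$. For each character $\chi:X\to\C^*$, the
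multiplicative family $(\delta_{ij}\chi(\om_j)\Ti_{\om_j}^{-1})$ defines a one
dimensional representation. It is isomorphic to $F(\C)$ only if some nonzero
$b\in\K$ satisfies $b(\la-\om)=\chi(\om)b(\la)$ for all $\om\in X$. The divisor
of such a $b$ is invariant under the dense subgroup $X$, hence is zero. So $b$
is a unit of $A_0$, and only countably many $\chi$ arise in this way.

\begin{thebibliography}{ESch}

\bibitem[CP]{CP} V. Chari and A. Pressley, {\it A Guide to Quantum Groups},
Cambridge University Press, 1994.

\bibitem[DK]{DK} C. De Concini and V. Kac, {\it Representations of quantum
groups at roots of $1$}, Progr.\ Math.\ 92, Birkh\"auser, 1990, 471--506.

\bibitem[EM]{EM} P. Etingof and A. Moura, {\it On the quantum Kazhdan-Lusztig
functor}, arXiv:math/0203003.

\bibitem[EN]{EN} P. Etingof and D. Nikshych, {\it Dynamical quantum groups at
roots of $1$}, arXiv:math/0003221.

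\bibitem[ESch]{ESch} P. Etingof and O. Schiffmann, {\it Lectures on the
dynamical Yang-Baxter equations}, arXiv:math/9908064.

\bibitem[ESt]{ESt} P. Etingof and K. Styrkas, {\it Algebraic integrability of
Macdonald operators and representations of quantum groups},
arXiv:q-alg/9603022.

\bibitem[EV1]{EV1} P. Etingof and A. Varchenko, {\it Solutions of the quantum
dynamical Yang-Baxter equation and dynamical quantum groups},
arXiv:q-alg/9708015.

\bibitem[EV2]{EV2} P. Etingof and A. Varchenko, {\it Exchange dynamical quantum
groups}, arXiv:math/9801135.

\bibitem[F]{F} G. Felder, {\it Conformal field theory and integrable systems
associated to elliptic curves}, Proceedings of the ICM (Z\"urich, 1994),
Birkh\"auser, 1247--1255.

\bibitem[KR]{KR} E. Koelink and H. Rosengren, {\it Harmonic analysis on the
$SU(2)$ dynamical quantum group}, arXiv:math/0010093.

\bibitem[KS]{KS} A. Kalmykov and P. Safronov, {\it A categorical approach to
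dynamical quantum groups}, arXiv:2008.09081.

\bibitem[Sh]{Sh} N. Shapovalov, {\it On a bilinear form on the universal
enveloping algebra of a complex semisimple Lie algebra}, Funct.\ Anal.\ Appl.\
6 (1972), 307--312.

\bibitem[St]{St} J. Stokman, {\it Vertex-IRF transformations, dynamical quantum
groups and harmonic analysis}, arXiv:math/0305324.

\bibitem[Ti]{Ti} T. Timmermann, {\it Free dynamical quantum groups and the
dynamical quantum group $SU^{\mathrm{dyn}}_Q(2)$}, arXiv:1205.2578.

\end{thebibliography}
\end{document}
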